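\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Euler equations on a periodic metric tree]{Global smooth solutions for the isentropic Euler equations on a periodic metric tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler equations
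$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\bigl(\rho u^2+p(\rho)\bigr)=0
$$
on an infinite regular metric tree of degree $d\geq3$ with $d$ edge lengths and with vertex conditions that conserve mass and energy. In a single pipe arbitrarily small sound waves break. We prove that branching can prevent this. If all ratios of the $d$ lengths are irrational and not Liouville, then every small, smooth, localized disturbance without circulation stays smooth for all time, decays integrably and scatters. Neither damping nor a structural condition on the nonlinearity is assumed. We also show that the arithmetic condition is necessary for the decay estimate. The proof rests on a time-integrated $L^{4/3}$--$L^4$ dispersive estimate, which we derive from algebraic bounds for the Green's function, o-minimality, and the inequalities of Hardy and Haagerup.
\end{abstract}

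\maketitle

\section{Introduction and results}

We study the isentropic Euler equations
\begin{equation}\label{euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\bigl(\rho u^2+p(\rho)\bigr)=0
\end{equation}
on the edges of an infinite $d$-regular tree $\Gamma$, $d\geq 3$. There are $d$ types of edges, and one edge of each type ends at every vertex. An edge of type $j$ is a pipe of length $\ell_j>0$ and cross-section $A_j>0$. The pressure $p$ is any smooth function with $p'(1)>0$, and we choose units in which the state of rest $(\rho,u)=(1,0)$ has sound speed $\sqrt{p'(1)}=1$. With $h(\rho)=\int_1^\rho p'(r)r^{-1}\,dr$ we require at every vertex
\begin{equation}\label{junction}
\sum_{j=1}^d A_j\rho_ju_j=0,\qquad \tfrac12u_j^2+h(\rho_j)\ \text{ is independent of } j.
\end{equation}
Here $\rho_j,u_j$ are the traces on the edge of type $j$, and velocities are counted away from the vertex. These are the usual coupling conditions that conserve mass and energy, cf.\ \cite{egger}. Our question is whether small smooth disturbances of the state of rest have to form shocks.

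\medskip

On the real line they do. For a genuinely nonlinear pressure law every nontrivial, small, compactly supported disturbance loses its smoothness in finite time \cite{lax}. This can be prevented by removing energy at the boundary of an interval \cite{greenberg_li} or of a finite network \cite{leugering_schmidt}. It can also be prevented by adding a dispersive force to the equations, as in the Euler--Poisson system \cite{guo_han_zhang}.

\medskip

A long-standing question is whether the partial reflection of waves can have the same effect on its own. It arises in weakly nonlinear acoustics \cite{mrs} and in computations for layered media \cite{ketcheson_leveque,leveque_yong} and for pipes of periodic cross-section \cite{busaleh_ketcheson}, where no shock is seen long after the breaking time of a homogeneous medium. The rigorous results known to us concern special solutions of the non-isentropic equations, such as the nowhere compressive solutions in \cite{chen_young} and the time-periodic ones in \cite{temple_young}. We are not aware of a conservative pipe or network, with lengths and cross-sections bounded above and below, for which smallness of a localized pressure disturbance has been shown to imply global smoothness.

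\medskip

Trees are natural candidates because their volume grows exponentially. On hyperbolic space this growth improves dispersive estimates \cite{anker_pierfelice}, and Dai and Wang \cite{dai_wang} recently obtained global small solutions of quasilinear wave equations there in dimensions $n\geq3$ without a null condition. A metric tree, however, reflects waves of arbitrarily high frequency at each vertex, and the echoes may add up. If all edges are alike, the Laplacian has infinitely many eigenvalues \cite{carlson}, so that even linear waves need not decay. For such trees Ammari and Sabri \cite{ammari_sabri} proved $t^{-3/2}$ decay of the Schr\"odinger group on the absolutely continuous subspace. They list dispersion on universal covers of finite graphs as an open problem. Our $\Gamma$ is the universal cover of the graph with two vertices and $d$ edges between them.

\medskip

We show that on $\Gamma$ shocks are indeed prevented if the lengths are Diophantine: there are $\gamma,\tau>0$ with
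\begin{equation}\label{dio}\tag{Dio}
|n\ell_i-n'\ell_j|\geq \gamma\,(|n|+|n'|)^{-\tau}\quad\text{for all } i\neq j,\ (n,n')\in\Z^2\setminus\{0\}.
\end{equation}
Equivalently, no ratio $\ell_i/\ell_j$ with $i\neq j$ is rational or a Liouville number. This holds for almost all lengths, and for example for $d=3$ and the lengths $1,\sqrt2,\sqrt3$. The Sobolev norms in the following statement are taken edge by edge, see Section~\ref{sec:tree}.

\begin{thm}\label{main}
Let $d\geq3$ and assume \eqref{dio}. There are an integer $s\geq2$ and constants $\eps_0,C>0$, depending only on $\Gamma$ and $p$, with the following property. If $(\rho_0,u_0)$ is admissible in the sense of Definition~\ref{def:adm} and
$$
\eps:=\|(\rho_0-1,u_0)\|_{W^{s,4/3}}\leq\eps_0,
$$
then \eqref{euler}, \eqref{junction} has a unique smooth solution on $\Gamma\times[0,\infty)$ with these initial values, and
\begin{equation}\label{main_est}
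\sup_{t\geq0}\|(\rho-1,u)(t)\|_{H^{s-1}}+\int_0^\infty\|(\rho-1,u)(t)\|_{W^{1,\infty}}\,dt\leq C\eps .
\end{equation}
Moreover, there is a solution of the linearized system whose $L^2$-distance from $(\rho-1,u)(t)$ tends to zero as $t\to\infty$.
\end{thm}

In contrast to \cite{greenberg_li,leugering_schmidt}, the energy of these solutions is constant, and the vertices do not contract amplitudes. For $d=3$ and equal cross-sections an outgoing wave is composed of the incoming ones with the coefficients $-\frac13,\frac23,\frac23$, whose moduli add up to $\frac53$. In contrast to \cite{guo_han_zhang}, the equations on each edge are unchanged. The underlying linear estimate, Theorem~\ref{dispersive}, addresses the problem from \cite{ammari_sabri} for the wave equation on $\Gamma$. We make no claim about layered media on the line, which correspond to $d=2$.

\begin{rem}
The choice $p(\rho)=\rho^2/2$ gives the Saint-Venant equations for a network of channels. The proof uses only that the system has the form \eqref{sym} below, with $\Phi(0)=0$, $\Phi'$ symmetric and $\Phi'(0)=I$.
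\end{rem}

\begin{definition}\label{def:adm}
A pair $(\rho_0,u_0)$ with $\rho_0>0$ is called admissible if
\begin{itemize}
\item[(i)] it is $C^\infty$ on each closed edge and equals $(1,0)$ outside finitely many edges,
\item[(ii)] the conditions \eqref{junction} and all their time derivatives, computed formally from \eqref{euler}, hold at $t=0$,
\item[(iii)] $u_0=\phi_0'$ for a continuous function $\phi_0$ on $\Gamma$ with compact support.
\end{itemize}
A solution is called smooth if it is $C^\infty$ in $(x,t)$ up to the ends of each edge and, on compact time intervals, equals $(1,0)$ outside finitely many edges.
\end{definition}

Condition (ii) is automatic if the gas is undisturbed near the vertices. Condition (iii) says that the circulation $\int u_0\,dx$ vanishes along every doubly infinite path without backtracking. It is necessary for \eqref{main_est}. Indeed, circulations are conserved and the support spreads at finite speed, so a nonzero circulation forces $\|u(t)\|_\infty\geq c/(1+t)$. Our second theorem shows that \eqref{dio} is necessary as well.

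\begin{thm}\label{sharp}
If \eqref{dio} fails, then there are no $s\geq2$ and $\eps_0,C>0$ such that all admissible data with $\eps\leq\eps_0$ have global smooth solutions satisfying \eqref{main_est}. This remains true if one allows only data with $u_0=0$ and with $\rho_0=1$ near the vertices.
\end{thm}

Thus \eqref{dio} characterizes the trees $\Gamma$ on which the state of rest is stable in the sense of \eqref{main_est}. We do not know whether small solutions actually break when \eqref{dio} fails.

\medskip

The nonlinear argument couples an energy estimate with an $L^4$ decay estimate, as in \cite{klainerman_ponce,shatah}. The main work is the decay estimate. We begin with the vertex scattering description of a metric graph \cite{kottos_smilansky} and the product formula for the Green's function of a tree \cite{aomoto,fts}. Condition \eqref{dio} keeps two types of edges from being resonant at the same frequency, at the price of finitely many derivatives. Such conditions are familiar from the control of finite networks \cite{dager_zuazua}. As in \cite{ammari_sabri}, we bound the variation of the Green's function by counting intervals of monotonicity. Here the count comes from o-minimality, and Hardy's inequality replaces stationary phase, so that no information about band edges is needed. The contributions of all vertices are then summed with Haagerup's inequality \cite{haagerup}.

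\medskip

Section~\ref{sec:tree} describes the tree and puts \eqref{euler}, \eqref{junction} into symmetric form. Section~\ref{sec:resolvent} contains the bounds for the resolvent of the linearized system, and Section~\ref{sec:dispersive} turns them into the dispersive estimate. Global existence and \eqref{main_est} are proved in Section~\ref{sec:existence}. Scattering and Theorem~\ref{sharp} follow in Section~\ref{sec:scattering}. The proofs of Lemma~\ref{variation} and Lemma~\ref{haag} are placed in the Appendix.

\section{Properties of the periodic metric tree}\label{sec:tree}

We identify the set $V$ of vertices with the group generated by $\sigma_1,\dots,\sigma_d$ subject to $\sigma_j^2=o$, where $o$ is the neutral element. The edges of type $j$ join $g$ and $g\sigma_j$. Each $g\in V$ is a unique reduced word, that is, a word in which adjacent letters differ. We write $|g|$ for its length and $\nu(g)\in\N_0^d$ for the vector that counts how often each letter occurs. Unless stated otherwise, edges are oriented away from $o$. Velocities and fluxes change sign when the orientation is reversed. We normalize $\sum_jA_j=1$ and set $a_j=\sqrt{A_j}$, so that $a=(a_1,\dots,a_d)^T$ is a unit vector. The letters $c,C$ denote positive constants that may change from line to line.

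\subsection*{Function spaces}
Integrals over $\Gamma$ are taken with the measure $A_j\,dx$ on edges of type $j$, and $\|\cdot\|_r$ is the norm of $L^r=L^r(\Gamma)$. The space $W^{k,r}$ consists of the functions whose derivatives of order at most $k$, taken on each edge, belong to $L^r$, and $H^k=W^{k,2}$. No vertex condition is included, and we use the same symbols for pairs of functions. There are only finitely many edge lengths. Hence $W^{1,r}\subset L^{\tilde r}$ for $r\leq\tilde r\leq\infty$, and the vertex traces of a function in $W^{1,r}$ lie in $\ell^r$.

\subsection*{Acoustic operator and vertex conditions}
For $y=(y_1,y_2)$ let
$$
\cA y=-(\partial_xy_2,\partial_xy_1),
$$
and consider the linear vertex conditions
\begin{equation}\label{kirchhoff}
y_1\ \text{ is continuous},\qquad \sum_{j=1}^dA_j\,y_{2,j}=0,
\end{equation}
where the traces $y_{2,j}$ are counted away from the vertex. The derivative with the first condition and the derivative with the second are negative adjoints of each other. Therefore $\cA$ is skew-adjoint in $L^2$ on the domain $\{y\in H^1:\eqref{kirchhoff}\}$ and generates a unitary group $e^{t\cA}$. We also use the space
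$$
\cD=\{y\in W^{1,4/3}: \eqref{kirchhoff}\text{ holds at every vertex}\}.
$$

As the unknown of the nonlinear problem we take
$$
w=\bigl(\tfrac12u^2+h(\rho),\,\rho u\bigr).
$$
This is the gradient of the energy density $\frac12\rho u^2+\int_1^\rho h$ with respect to $(\rho,u)$, and the Hessian of that density at $(1,0)$ is $I$. Near the state of rest we therefore have $(\rho-1,u)=\Phi(w)$, where $\Phi$ is smooth, $\Phi'$ is symmetric, and
$$
\Phi(w)=w+N(w),\qquad N(0)=0,\quad N'(0)=0.
$$
For small smooth solutions, \eqref{euler} and \eqref{junction} are equivalent to
\begin{equation}\label{sym}
\partial_t\Phi(w)=\cA w,\qquad w(t)\ \text{ satisfies \eqref{kirchhoff}}.
\end{equation}
The vertex conditions are now linear, so all time derivatives of $w$ satisfy them.

\begin{lem}\label{primitive}
For admissible data there is $y^0\in\cD$ with $\cA y^0=(\rho_0-1,u_0)$ and $\|y^0\|_{W^{1,4/3}}\leq C\|(\rho_0-1,u_0)\|_{4/3}$.
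\end{lem}

\begin{proof}
Let $1<r<\infty$ and $f\in L^r$. We first construct $\mu$ with $\mu'=f$ and $\|\mu\|_r\leq C\|f\|_r$ that satisfies the second condition in \eqref{kirchhoff}. Let $\alpha_e$ be the value of $A_j\mu$ at the initial point of an edge $e$ of type $j$, and let $f_e$ be the integral of $f$ over $e$. Put $\alpha_e=0$ on the edges at $o$, and recursively $\alpha_{e'}=(\alpha_e+f_e)/(d-1)$ on the $d-1$ edges $e'$ that follow $e$. The operator that divides the value on each edge equally among its successors has norm $(d-1)^{1/r-1}<1$ in $\ell^r$. A Neumann series gives $\|\alpha\|_{\ell^r}\leq C\|f\|_r$, and hence the bound for $\mu$.

For $r=4$, integration by parts yields $|\int\phi_0f|=|\int u_0\mu|\leq C\|u_0\|_{4/3}\|f\|_4$. Thus $\|\phi_0\|_{4/3}\leq C\|u_0\|_{4/3}$. For $r=4/3$ and $f=\rho_0-1$ we obtain a function $\mu_0$, and $y^0=-(\phi_0,\mu_0)$ has the required properties.
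\end{proof}

\section{Resolvent of the acoustic operator}\label{sec:resolvent}

\subsection{Reduction to the vertices}
On $\ell^2(V)$ we define the self-adjoint involutions $(U_j\xi)(g)=\xi(g\sigma_j)$. More generally, we say that an operator has the kernel $K$ if it is given by
$$
(\lambda(K)\xi)(g)=\sum_{g'\in V}K(g')\,\xi(gg').
$$
Every bounded operator on $\ell^2(V)$ that commutes with left translations has a kernel. The kernel of $U_i\lambda(K)U_j$ is $g\mapsto K(\sigma_ig\sigma_j)$.

Let $\Omega=\{q\in\C^d:0<|q_j|<1\text{ for all }j\}$. For $q\in\Omega$ we consider on $\ell^2(V)^d$ the operators
$$
S=2aa^T-I,\qquad Q=\operatorname{diag}(q_1U_1,\dots,q_dU_d),\qquad \cR=(S-Q)^{-1}.
$$
Since $S$ is unitary, $\cR$ exists, is holomorphic in $q$, and satisfies
\begin{equation}\label{trivial}
\|\cR\|_{\ell^2\to\ell^2}\leq\bigl(1-\max_j|q_j|\bigr)^{-1}.
\end{equation}
Functions of $q$ are regarded as functions of $z$, $\Re z>0$, through $q_j=e^{-z\ell_j}$.

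\begin{lem}\label{reduction}
There are operator-valued functions
$$
R_0(z):L^{4/3}\to L^4,\quad R_1(z):\ell^4(V)^d\to L^4,\quad R_2(z):L^{4/3}\to\ell^{4/3}(V)^d,
$$
bounded and holomorphic for $\Re z>-\frac12$, such that for $\Re z>0$ and $y\in\cD$
$$
y=\bigl(R_0(z)+R_1(z)\cR(z)R_2(z)\bigr)(z-\cA)y .
$$
\end{lem}

\begin{proof}
Let $F=(z-\cA)y$. Given $g$ and $j$, orient the edge from $g$ to $g\sigma_j$, let $x$ be the distance from $g$, and set $\psi_j(g,x)=a_j(y_1+y_2)$ and $f_j(g,x)=a_j(F_1+F_2)$. The opposite orientation gives $\psi_j(g\sigma_j,\ell_j-x)=a_j(y_1-y_2)$, so $\psi$ determines $y$. We have $z\psi_j+\partial_x\psi_j=f_j$. With $\xi_j(g)=\psi_j(g,0)$ this gives
\begin{equation}\label{transport}
\psi_j(g,x)=e^{-zx}\xi_j(g)+\int_0^xe^{-z(x-x')}f_j(g,x')\,dx'.
\end{equation}
By \eqref{kirchhoff} we have $a^T\xi(g)=y_1(g)$, and therefore
$$
\psi_j(g\sigma_j,\ell_j)=2a_jy_1(g)-\xi_j(g)=(S\xi)_j(g).
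$$
Inserting \eqref{transport} we get $(S-Q)\xi=R_2(z)F$, where
$$
(R_2(z)F)_j(g)=\int_0^{\ell_j}e^{-z(\ell_j-x)}f_j(g\sigma_j,x)\,dx.
$$
Since $\xi\in\ell^{4/3}\subset\ell^2$, it follows that $\xi=\cR R_2F$. The two terms in \eqref{transport} define $R_1\xi$ and $R_0F$. The mapping properties follow from H\"older's inequality on each edge and from $\ell^{4/3}\subset\ell^4$.
\end{proof}

Next we reduce $\cR$ to a scalar operator. Put
\begin{gather*}
D_j=(1+q_jU_j)^{-1}=\frac{1-q_jU_j}{1-q_j^2},\\
\cM=2\sum_{j=1}^dA_jD_j-1=\sum_{j=1}^dA_j(1-q_jU_j)(1+q_jU_j)^{-1}=c_0-\sum_{j=1}^dc_jU_j,
\end{gather*}
where
$$
c_0=\sum_{j=1}^dA_j\frac{1+q_j^2}{1-q_j^2},\qquad c_j=\frac{2A_jq_j}{1-q_j^2}=\frac{A_j}{\sinh z\ell_j}\quad(1\leq j\leq d).
$$
The spectrum of $U_j$ is $\{\pm1\}$, and $\Re\frac{1\mp q_j}{1\pm q_j}>0$. Hence $\Re\cM$ is bounded below by a positive constant depending on $q$. Consequently $\cM$, as well as its compression to $\ell^2$ of any subset of $V$, is invertible, and the diagonal entries of the inverse have positive real part. Multiplying by $S-Q=2aa^T-\operatorname{diag}(D_j^{-1})$ one checks that the blocks of $\cR$ are
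\begin{equation}\label{blocks}
\cR_{ij}=-\delta_{ij}D_j+2a_ia_jD_i\cM^{-1}D_j .
\end{equation}

\subsection{The Green's function}
The product formula in the next lemma is classical \cite{aomoto,fts}. We include its proof for our complex coefficients. A function on $\Omega$ is called semialgebraic if its graph is a semialgebraic subset of $\R^{2d+2}$.

\begin{lem}\label{green}
There are holomorphic semialgebraic functions $G_0,\zeta_1,\dots,\zeta_d$ on $\Omega$, without zeros, such that $\cM^{-1}$ has the kernel
$$
G(g)=G_0\,\zeta^{\nu(g)}=G_0\prod_{j=1}^d\zeta_j^{\nu_j(g)}.
$$
With $\theta_j=|\zeta_j|^2/(1+|\zeta_j|^2)$ they satisfy
\begin{equation}\label{system}
G_0\Bigl(c_0-\sum_{i=1}^dc_i\zeta_i\Bigr)=1,\qquad G_0c_j(1-\zeta_j^2)=\zeta_j,\qquad \sum_{j=1}^d\theta_j<1,
\end{equation}
and for all $n\geq0$
\begin{equation}\label{sphere}
\sum_{|g|=n}|G(g)|^2\leq|G_0|^2\bigl(1+\max_j|\zeta_j|^2\bigr).
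\end{equation}
\end{lem}

\begin{proof}
Let $G=\cM^{-1}\mathbf 1_{\{o\}}$ and $G_0=G(o)\neq0$. Let $V_j$ be the set of words that begin with $\sigma_j$, let $\cM_j$ be the compression of $\cM$ to $\ell^2(V_j)$, and put $\zeta_j=c_j(\cM_j^{-1}\mathbf 1_{\{\sigma_j\}})(\sigma_j)\neq0$. If $|g\sigma_j|=|g|+1$, then the restriction $\xi$ of $G(g\,\cdot)$ to $V_j$ solves $\cM_j\xi=c_jG(g)\mathbf 1_{\{\sigma_j\}}$. Hence $G(g\sigma_j)=\zeta_jG(g)$. This proves the product formula and the holomorphy. Since $G(g^{-1})=G(g)$, the function $G$ is the kernel of $\cM^{-1}$.

For a function of product form, the equation $\cM G=\mathbf 1_{\{o\}}$ at $o$ is the first identity in \eqref{system}. At all other vertices it amounts to
$$
c_0\zeta_j-c_j-\zeta_j\sum_{1\leq i\leq d,\ i\neq j}c_i\zeta_i=0,\qquad j=1,\dots,d.
$$
Given the first identity, this is equivalent to the second. Let $X<\infty$ and $X_j$ be the sums of $|\zeta^{\nu(g)}|^2$ over $V$ and over $V_j$. Then $X_j=|\zeta_j|^2(X-X_j)$, that is, $X_j=\theta_jX$. From $X=1+\sum_jX_j$ we obtain $\Theta:=\sum_j\theta_j<1$.

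Conversely, let $(G_0,\zeta)$ be any solution of \eqref{system}. For a reduced word $g=\sigma_{j_1}\cdots\sigma_{j_n}$ we have
$$
|\zeta^{\nu(g)}|^2=(1+|\zeta_{j_n}|^2)\,\theta_{j_1}\prod_{k=2}^n\frac{\theta_{j_k}}{1-\theta_{j_{k-1}}},
$$
and $\sum_{j\neq i}\theta_j/(1-\theta_i)\leq\Theta$ for each $i$. So the sum over $|g|=n$ is at most $(1+\max_j|\zeta_j|^2)\Theta^n$. This gives \eqref{sphere}. It also shows that $G_0\zeta^{\nu(\cdot)}$ lies in $\ell^2$ and hence equals $\cM^{-1}\mathbf 1_{\{o\}}$. Thus \eqref{system} has exactly one solution for each $q\in\Omega$. Since the $c_j$ are rational in $q$, the solution is semialgebraic.
\end{proof}

\subsection{Bounds up to the imaginary axis}
From here to the end of Section~\ref{sec:existence} we assume \eqref{dio}. In this subsection $0<\Re z\leq1$, constants are independent of $z$, and
$$
\delta=\min\{1,|z|\},\qquad \Lambda=(1+|z|)^\tau .
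$$

\begin{lem}\label{one_resonance}
We have $|\sinh z\ell_j|\leq C\delta$ for all $j$. There is an index $j_0=j_0(z)$ such that $|\sinh z\ell_j|\geq c\delta/\Lambda$ for all $j\neq j_0$.
\end{lem}

\begin{proof}
The upper bound is clear. Write $z\ell_j=\mathrm i\pi n_j+e_j$ with $n_j\in\Z$ and $|\Im e_j|\leq\pi/2$. Then $|\sinh z\ell_j|\geq c|e_j|$ and $|n_j|\leq C(1+|z|)$. Let $i\neq j$. If $n_i=n_j=0$, then $|e_j|=\ell_j|z|$. Otherwise \eqref{dio} gives
$$
|e_i\ell_j-e_j\ell_i|=\pi|n_j\ell_i-n_i\ell_j|\geq c/\Lambda.
$$
In both cases $\max\{|e_i|,|e_j|\}\geq c\delta/\Lambda$, which proves the claim.
\end{proof}

The next lemma is the place where the branching produces decay.

\begin{lem}\label{green_bound}
For all $n\geq0$ and $g\in V$,
$$
\sum_{|g'|=n}|G(g')|^2\leq C\delta^2,\qquad |G(g)|\leq C\delta\,e^{-c|g|/\Lambda^2}.
$$
\end{lem}

\begin{proof}
Fix $z$ and number the types so that $|\zeta_1|\geq|\zeta_2|\geq\dots\geq|\zeta_d|$. Put $\beta=|\zeta_1\zeta_2|$. Since $d\geq3$, the inequality in \eqref{system} yields $|\zeta_3|^2<\frac12$ and
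\begin{equation}\label{gap}
\frac{1-\beta^2}{(1+|\zeta_1|^2)(1+|\zeta_2|^2)}=1-\theta_1-\theta_2>\theta_3\geq\tfrac23|\zeta_3|^2 .
\end{equation}
In particular $\beta<1$ and $|\zeta_2|<1$. Lemma~\ref{one_resonance} gives $|c_j|\geq c/\delta$ for $1\leq j\leq d$. The second identity in \eqref{system} with $j=3$ therefore implies
\begin{equation}\label{G0}
|G_0|\leq C\delta|\zeta_3|\leq C\delta.
\end{equation}
If $|\zeta_1|\geq2$, the same identity with $j=1$ implies $|G_0\zeta_1|\leq\frac43|c_1|^{-1}$. Hence in all cases $|G_0|(1+|\zeta_1|)\leq C\delta$, and the first estimate follows from \eqref{sphere}.

Adjacent letters of a reduced word differ, and $|\zeta_i\zeta_j|\leq\beta$ for $i\neq j$. Grouping the letters in pairs we get $|G(g)|\leq C\delta\beta^{\lfloor|g|/2\rfloor}$. It remains to prove $1-\beta^2\geq c/\Lambda^2$, and we may assume $\beta\geq\frac12$. Then $|\zeta_1|^2\geq\frac12$. From $|G_0c_j|\geq|\zeta_j|/(1+|\zeta_j|^2)$ we obtain
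$$
|G_0\zeta_1c_1|\geq\tfrac13,\qquad |G_0\zeta_1c_2|\geq\tfrac14 .
$$
By Lemma~\ref{one_resonance} one of $|c_1|,|c_2|$ is at most $C\Lambda/\delta$. Thus $|G_0\zeta_1|\geq c\delta/\Lambda$, and \eqref{G0} gives $|\zeta_1\zeta_3|\geq c/\Lambda$. Now \eqref{gap} shows $1-\beta^2\geq\frac23|\zeta_1\zeta_3|^2\geq c/\Lambda^2$.
\end{proof}

The operator $D_{j_0}$ in \eqref{blocks} can be arbitrarily large, but its singularity cancels.

\begin{lem}\label{R_bound}
The kernels $\cR_{ij}(g)$ of the blocks of $\cR$ satisfy
\begin{align*}
\Bigl(\sum_{|g|=n}|z\cR_{ij}(g)|^2\Bigr)^{1/2}&\leq C(1+|z|)\Lambda^2,\\
|z\cR_{ij}(g)|&\leq C(1+|z|)\Lambda^2e^{-c|g|/\Lambda^2}.
\end{align*}
\end{lem}

\begin{proof}
Let $P=1-2\sum_{j\neq j_0}A_jD_j$, so that $2A_{j_0}D_{j_0}=\cM+P$. Inserting this into \eqref{blocks} we find for $j\neq j_0$
\begin{gather*}
\cR_{j_0j}=\frac{a_j}{a_{j_0}}\bigl(D_j+P\cM^{-1}D_j\bigr),\qquad
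\cR_{jj_0}=\frac{a_j}{a_{j_0}}\bigl(D_j+D_j\cM^{-1}P\bigr),\\
\cR_{j_0j_0}=D_{j_0}\cM^{-1}P=\frac1{2A_{j_0}}\bigl(P+P\cM^{-1}P\bigr).
\end{gather*}
For the other blocks we keep \eqref{blocks}. If $j\neq j_0$, then $|1-q_j^2|=2|q_j\sinh z\ell_j|\geq c\delta/\Lambda$. Every block therefore has the form $L_0+L_1\cM^{-1}L_2$, where each $L_k$ is a linear combination of $1,U_1,\dots,U_d$ with coefficients bounded by $C\Lambda/\delta$. The kernel of $L_0$ is supported in $|g|\leq1$. The kernel of $L_1\cM^{-1}L_2$ at $g$ is a combination of the values $G(g'gg'')$, $|g'|,|g''|\leq1$, with coefficients bounded by $C\Lambda^2/\delta^2$. Lemma~\ref{green_bound} and $|z|/\delta\leq1+|z|$ give both estimates.
\end{proof}

\section{The dispersive estimate}\label{sec:dispersive}

We now pass from frequency to time. The following theorem is our main linear result. It loses derivatives of the source only in the time direction, which suits \eqref{sym}.

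\begin{thm}\label{dispersive}
Assume \eqref{dio}. There are $M\in\N$ and $C>0$ such that for all $T>0$ and $y\in C^\infty([0,T];\cD)$, with $F=\partial_ty-\cA y$,
$$
\int_0^T\|\partial_ty\|_4\,dt\leq C\sum_{k=0}^M\Bigl(\|\partial_t^ky(0)\|_{W^{1,4/3}}+\int_0^T\|\partial_t^kF\|_{4/3}\,dt\Bigr).
$$
\end{thm}

\begin{definition}
For Banach spaces $X,Y$ let $\cW(X,Y)$ be the space of Laplace transforms $z\mapsto\int_0^\infty e^{-zt}K(t)\,dt$, $\Re z>0$, of Bochner integrable functions $K:(0,\infty)\to\mathcal L(X,Y)$.
\end{definition}

\begin{rem}\label{algebra}
Products of such functions belong to the corresponding space $\cW$, since convolution preserves integrability. If $R$ is bounded and holomorphic for $\Re z>-\frac12$, then $(1+z)^{-2}R(z)\in\cW$. Indeed, by shifting the contour one sees that its inverse Laplace transform vanishes for $t<0$ and is $O(e^{-t/4})$ for $t>0$.
\end{rem}

We use Hardy's inequality in the form of \cite{hille_tamarkin}: if $f\in L^1(\R)$ and $\check f(t)=\int_\R e^{\mathrm ikt}f(k)\,dk$ vanishes for $t<0$, then
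\begin{equation}\label{hardy}
\int_0^\infty\frac{|\check f(t)|}{t}\,dt\leq C\|f\|_{L^1(\R)}
\end{equation}
with an absolute constant. We also need the next two lemmas, which are proved in the Appendix.

\begin{lem}\label{variation}
Let $f_0$ be holomorphic and semialgebraic on $\Omega$ and let $M_0\in\N$. There is $C>0$ such that for every $\nu\in\N_0^d$ and every vertical segment $I$ of length one in $\{\Re z>0\}$, the function $f(z)=z(1+z)^{-M_0}f_0\,\zeta^\nu$ satisfies
$$
\int_I|f'(z)|\,|dz|\leq C(1+|\nu|)\max_I|f|,\qquad |\nu|=\nu_1+\dots+\nu_d .
$$
\end{lem}

\begin{lem}\label{haag}
If $\cC\subset\{g:|g|=n\}$, then $\|\lambda(\mathbf 1_\cC)\|_{\ell^{4/3}\to\ell^4}\leq(1+n)^{1/2}|\cC|^{1/4}$.
\end{lem}

\begin{lem}\label{wiener}
If $M_0\geq3+(2d+6)\tau$ is an integer, then $z(1+z)^{-M_0}\cR(z)$ belongs to $\cW(\ell^{4/3}(V)^d,\ell^4(V)^d)$.
\end{lem}

\begin{proof}
Fix a block $\cR_{ij}$. We put two words into the same class if they have the same vector $\nu$, the same first letter and the same last letter. There are at most $d^2(1+n)^{d-1}$ classes of words of length $n$.

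\smallskip\noindent
\emph{Step 1: The kernel on one class.} For $|g|\geq2$, formula \eqref{blocks} and Lemma~\ref{green} give
$$
\cR_{ij}(g)=2a_ia_j\,\frac{1-q_i\zeta_i^{\pm1}}{1-q_i^2}\cdot\frac{1-q_j\zeta_j^{\pm1}}{1-q_j^2}\,G_0\,\zeta^{\nu(g)} .
$$
The first exponent is $-1$ exactly if $g$ begins with $\sigma_i$, and the second exactly if $g$ ends with $\sigma_j$. Each word of length at most one forms its own class. Hence on every class $\cC$ the function
$$
f_\cC(z):=z(1+z)^{-M_0}\cR_{ij}(g),\qquad g\in\cC,
$$
does not depend on $g$. It has the form required in Lemma~\ref{variation}, with $\nu=\nu(g)$ and with $f_0$ taken from a finite list.

Let the words in $\cC$ have length $n$, and let $0<\Re z\leq1$. By Lemma~\ref{R_bound},
\begin{align*}
|z\cR_{ij}(g)|&\leq C(1+|z|)\Lambda^2\min\bigl\{|\cC|^{-1/2},e^{-cn/\Lambda^2}\bigr\}\\
&\leq C(1+|z|)\Lambda^2\,|\cC|^{-1/4}\Bigl(\frac{\Lambda^2}{1+n}\Bigr)^{d+2},
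\end{align*}
where we bounded the minimum by the geometric mean. By the choice of $M_0$,
$$
|f_\cC(z)|\leq C(1+|z|)^{-2}|\cC|^{-1/4}(1+n)^{-d-2}.
$$
We apply Lemma~\ref{variation} to consecutive unit segments and add. Uniformly in $0<\eta\leq1$ and in $\cC$ we obtain
\begin{equation}\label{bv}
\int_\R|f_\cC'(\eta+\mathrm ik)|\,dk\leq C|\cC|^{-1/4}(1+n)^{-d-1}.
\end{equation}

\smallskip\noindent
\emph{Step 2: Integrability in time.} By \eqref{trivial} we have $f_\cC(z)=O(|z|^{-2})$ in each half-plane $\Re z\geq\eta>0$. Therefore
$$
\kappa_\cC(t)=\frac1{2\pi}\int_\R e^{(\eta+\mathrm ik)t}f_\cC(\eta+\mathrm ik)\,dk
$$
is independent of $\eta>0$, vanishes for $t<0$, and has the Laplace transform $f_\cC$. Integration by parts gives
$$
-2\pi\,te^{-\eta t}\kappa_\cC(t)=\int_\R e^{\mathrm ikt}f_\cC'(\eta+\mathrm ik)\,dk.
$$
We use \eqref{hardy} and \eqref{bv} and let $\eta\to0$. By monotone convergence,
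$$
\int_0^\infty|\kappa_\cC(t)|\,dt\leq C|\cC|^{-1/4}(1+n)^{-d-1}.
$$

\smallskip\noindent
\emph{Step 3: Summation.} By Lemma~\ref{haag},
$$
\sum_\cC\|\lambda(\mathbf 1_\cC)\|_{\ell^{4/3}\to\ell^4}\int_0^\infty|\kappa_\cC|\,dt\leq C\sum_{n\geq0}(1+n)^{(d-1)+\frac12-(d+1)}<\infty .
$$
So $K(t)=\sum_\cC\kappa_\cC(t)\lambda(\mathbf 1_\cC)$ is Bochner integrable with values in $\mathcal L(\ell^{4/3},\ell^4)$. Its Laplace transform has the same matrix entries as $z(1+z)^{-M_0}\cR_{ij}$, and hence the two agree on $\ell^{4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dispersive}]
Let $M=M_0+4$. By Lemma~\ref{wiener} and Remark~\ref{algebra},
$$
z(1+z)^{-M}\bigl(R_0+R_1\cR R_2\bigr)(z)
$$
is the Laplace transform of an integrable function $K$ with values in $\mathcal L(L^{4/3},L^4)$.

Let $\chi\in C_c^\infty(\R)$ be equal to one near $0$. We subtract $\chi(t)\sum_{k\leq M}t^k\partial_t^ky(0)/k!$ from $y$. Since $W^{1,4/3}\subset L^4$, this changes the integrals in the asserted inequality by at most $C\sum_{k\leq M}\|\partial_t^ky(0)\|_{W^{1,4/3}}$. We may thus assume that $\partial_t^ky(0)=0$ for $k\leq M$. Then $\partial_t^kF(0)=0$ for $k\leq M-1$.

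Using a Taylor polynomial at $T$ and a cut-off, we extend $y$ to a compactly supported element of $C^{M+1}([0,\infty);\cD)$, and we extend $F$ accordingly. The Laplace transforms satisfy $\hat y(z)\in\cD$ and $(z-\cA)\hat y=\hat F$. The transforms of $\partial_ty$ and $(1+\partial_t)^MF$ are $z\hat y$ and $(1+z)^M\hat F$. Lemma~\ref{reduction} and the uniqueness of the Laplace transform give
$$
\partial_ty(t)=\int_0^tK(t-t')\bigl((1+\partial_t)^MF\bigr)(t')\,dt' .
$$
For $t\leq T$ the right-hand side involves $F$ only on $[0,T]$. Young's inequality completes the proof.
\end{proof}

\section{Existence part of Theorem~\ref{main}}\label{sec:existence}

We rely on the classical local theory for quasilinear hyperbolic systems on an interval, cf.\ \cite{li_yu} and \cite[Chapter~11]{bgs}. Suppose that the characteristic speeds do not vanish and that the boundary conditions express the characteristic variables entering the interval smoothly through those leaving it. Then smooth data that are compatible to all orders have a unique smooth local solution. It can be continued as long as its first derivatives stay bounded and its values stay in a compact set on which these assumptions hold.

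This applies to \eqref{sym} for small $|w|$. The characteristic speeds are close to $\pm1$. At a vertex, the linearized conditions relate outgoing and incoming amplitudes by the invertible matrix $S$, as in the proof of Lemma~\ref{reduction}. By finite speed of propagation, on a bounded time interval we may replace $\Gamma$ by a large finite subtree with closed ends. After rescaling each edge to $[0,1]$, with the vertices of even length $|g|$ at $0$, we have a system of the above kind. Hence small admissible data have a unique smooth local solution, which can be continued as long as $\|w(t)\|_{W^{1,\infty}}$ stays below a fixed small constant.

Let $M$ be as in Theorem~\ref{dispersive} and put $s=2M+4$. With the pointwise notation $|w|_k=\sum_{i\leq k}|\partial_t^iw|$ we set
$$
E(t)=\bigl\||w|_{s-1}\bigr\|_2,\qquad Y(t)=\bigl\||w|_{s/2}\bigr\|_\infty,\qquad Z(t)=\bigl\||w|_{s/2+1}\bigr\|_4 .
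$$
Fix $\eta_0\in(0,1]$ so small that $\Phi$ is defined with $\frac12I\leq\Phi'\leq2I$ for $|w|\leq2\eta_0$, and that the local theory applies there. We consider a smooth solution on $[0,T]$ with
\begin{equation}\label{boot}
\sup_{[0,T]}Y\leq\eta_0,\qquad \int_0^TY\,dt\leq1 .
\end{equation}
All constants below are independent of $T$ and of the data.

\begin{lem}\label{calculus}
Assume \eqref{boot}, and let $\eps$ be small. The following statements hold.
\begin{itemize}
\item[(a)] For $0\leq k\leq s-1$ we have, pointwise,
$$
|\partial_t^kN(w)|+\bigl|\partial_t^{k+1}\Phi(w)-\Phi'(w)\partial_t^{k+1}w\bigr|\leq C|w|_{s/2}\,|w|_k .
$$
\item[(b)] $Y\leq CE$ and $Y\leq CZ$.
\item[(c)] $\|w\|_{W^{1,\infty}}+\|\Phi(w)\|_{W^{1,\infty}}\leq CY$ and $\|\Phi(w)\|_{H^{s-1}}\leq CE$.
\item[(d)] $E(0)+Y(0)+\sum_{k\leq s-1}\|\partial_t^kw(0)\|_{W^{1,4/3}}\leq C\eps$. This does not require \eqref{boot}.
\end{itemize}
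\end{lem}

\begin{proof}
(a) We have $|N(w)|\leq C|w|^2$ and $|N'(w)\partial_t^kw|\leq C|w||w|_k$. By the chain rule, every other term is a bounded function of $w$ times a product of at least two time derivatives of $w$. Their orders lie between $1$ and $k$ and add up to at most $k+1\leq s$. All factors except one of highest order therefore have order at most $s/2$. Since $|w|_{s/2}\leq1$, the claim follows.

(b) By \eqref{sym} and (a), $|\partial_x\partial_t^kw|=|\partial_t^{k+1}\Phi(w)|\leq C|w|_{k+1}$ for $k\leq s/2$. Now use $H^1\subset L^\infty$, $W^{1,4}\subset L^\infty$ and $s/2+1\leq s-1$.

(c) Equation \eqref{sym} has the form $\partial_xw=B(w)\partial_tw$ with a smooth invertible matrix $B(w)$. By induction, for $k\geq1$ both $\partial_x^kw$ and $\partial_x^k\Phi(w)$ are sums of smooth functions of $w$ times products of time derivatives of total order $k$. As in (a), they are bounded by $C|w|_k$ for $k\leq s-1$.

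(d) We have $\|w(0)\|_{W^{s-1,\infty}}\leq C\|w(0)\|_{W^{s,4/3}}\leq C\eps$. The argument of (c), with the roles of $x$ and $t$ exchanged, bounds every space-time derivative of order $k\leq s$ at $t=0$ by $C\sum_{i\leq k}|\partial_x^iw(0)|$. The embeddings $W^{1,4/3}\subset L^2\cap L^\infty$ give the claim.
\end{proof}

\begin{lem}\label{energy}
Assume \eqref{boot}, and let $\eps$ be small. Then $E(t)\leq C\eps$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $k\leq s-1$ and $v=\partial_t^kw$. Then $v$ satisfies \eqref{kirchhoff} and
$$
\Phi'(w)\partial_tv=\cA v+r_k,\qquad \|r_k\|_2\leq CYE,
$$
by Lemma~\ref{calculus}(a). Since $\Phi'$ is symmetric and $\int_\Gamma v\cdot\cA v=0$,
$$
\frac d{dt}\int_\Gamma v\cdot\Phi'(w)v=\int_\Gamma\Bigl(2v\cdot r_k+v\cdot\bigl(\partial_t\Phi'(w)\bigr)v\Bigr)\leq CYE^2 .
$$
The sum over $k$ of the integrals on the left is comparable to $E^2$. Gronwall's inequality, \eqref{boot} and Lemma~\ref{calculus}(d) finish the proof.
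\end{proof}

\begin{lem}\label{decay}
Assume \eqref{boot}, and let $\eps$ be small. Then $\int_0^TZ\,dt\leq C\eps$.
\end{lem}

\begin{proof}
With $y^0$ from Lemma~\ref{primitive} put $y(t)=y^0+\int_0^tw\,dt'$. Then $y\in C^\infty([0,T];\cD)$, and \eqref{sym} gives $\cA y=\Phi(w)$. Hence
$$
\partial_ty=w,\qquad \partial_ty-\cA y=-N(w).
$$
We apply Theorem~\ref{dispersive} to $\partial_t^iy$ for $0\leq i\leq s/2+1$. The right-hand side contains time derivatives of order at most $M+s/2+1=s-1$. The initial terms are bounded by $C\eps$, by Lemma~\ref{primitive} and Lemma~\ref{calculus}(d). For $k\leq s-1$, Lemma~\ref{calculus}(a), H\"older's inequality with $\frac34=\frac14+\frac12$, and Lemma~\ref{energy} give
$$
\|\partial_t^kN(w)\|_{4/3}\leq CZE\leq C\eps Z.
$$
Therefore
$$
\int_0^TZ\,dt\leq C\eps+C\eps\int_0^TZ\,dt.
$$
The integral is finite, so the last term can be absorbed when $\eps$ is small.
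\end{proof}

\begin{proof}[Proof of the existence part of Theorem~\ref{main}]
Let $T^*$ be the supremum of all $T$ for which a smooth solution exists on $[0,T]$ and satisfies \eqref{boot}. For small $\eps_0$, the local theory and Lemma~\ref{calculus}(d) show that $T^*>0$. Lemmas~\ref{energy}, \ref{decay} and \ref{calculus}(b) give
$$
\sup_{[0,T^*)}(E+Y)+\int_0^{T^*}Y\,dt\leq C\eps .
$$
Suppose that $T^*<\infty$. By Lemma~\ref{calculus}(c) the solution is small in $W^{1,\infty}$, so it extends beyond $T^*$. If $C\eps_0\leq\eta_0/2$, then \eqref{boot} still holds a little beyond $T^*$ by continuity. This is a contradiction. Hence $T^*=\infty$, and \eqref{main_est} follows from Lemma~\ref{calculus}(c).
\end{proof}

\section{Scattering part of Theorem~\ref{main} and Theorem~\ref{sharp}}\label{sec:scattering}

\begin{proof}[Proof of the scattering part of Theorem~\ref{main}]
By Lemma~\ref{calculus}(a), the function
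$$
\|N(w)\|_2+\|\partial_tN(w)\|_2\leq CYE
$$
is integrable over $(0,\infty)$. This implies $N(w(t))\to0$ in $L^2$. Since
$$
\frac d{dt}\,e^{-t\cA}w=-e^{-t\cA}\partial_tN(w),
$$
it also implies that $e^{-t\cA}w(t)$ has a limit $w_+$ in $L^2$. Consequently
$$
\|(\rho-1,u)(t)-e^{t\cA}w_+\|_2\leq\|N(w(t))\|_2+\|e^{-t\cA}w(t)-w_+\|_2\to0 .\qedhere
$$
\end{proof}

We now drop the assumption \eqref{dio}. Let $C_c^\infty(\Gamma\setminus V)$ be the space of smooth, compactly supported functions that vanish near the vertices. We first derive a stationary inequality from \eqref{main_est}.

\begin{lem}\label{stationary}
Let $s\geq2$. Suppose that all data with $u_0=0$, $\rho_0-1\in C_c^\infty(\Gamma\setminus V)$ and $\eps\leq\eps_0$ have global smooth solutions satisfying \eqref{main_est}. Then there is $C>0$ with the following property. If $k>0$ and $y\in H^1$ satisfies \eqref{kirchhoff} and $(\mathrm ik-\cA)y=(f,0)$ with $f\in C_c^\infty(\Gamma\setminus V)$, then
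$$
\|y\|_\infty\leq C\|f\|_{W^{s,4/3}}.
$$
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(\Gamma\setminus V)$ be real, and let $w^\alpha$ be the solution with data $(1+\alpha f,0)$ for small $\alpha>0$. By \eqref{main_est} we have $\|N(w^\alpha)\|_1=O(\alpha^2)$ uniformly in $t$. For $\psi$ in the domain of $\cA^2$, the function $e^{t\cA}\cA\psi$ is bounded in $H^1\subset L^\infty$. Hence
$$
\frac d{dt}\bigl\langle\Phi(w^\alpha),e^{t\cA}\psi\bigr\rangle=\bigl\langle N(w^\alpha),e^{t\cA}\cA\psi\bigr\rangle=O(\alpha^2).
$$
The functions $\alpha^{-1}\Phi(w^\alpha(t))$ are bounded in $L^2$. They therefore converge weakly to $e^{t\cA}(f,0)$ as $\alpha\to0$, for every $t$. Weak lower semicontinuity, Fatou's lemma and \eqref{main_est} yield
\begin{equation}\label{lin_decay}
\int_0^\infty\|e^{t\cA}(f,0)\|_\infty\,dt\leq C\|f\|_{W^{s,4/3}},
\end{equation}
and this extends to complex $f$.

Next let $\cA\psi=\mathrm ik\psi$ with $\psi$ in the domain of $\cA$. Then $|\langle e^{t\cA}(f,0),\psi\rangle|$ is constant in $t$. By \eqref{lin_decay}, $e^{t\cA}(f,0)$ tends weakly to zero along a sequence of times. Hence $\psi_1$ is orthogonal to every $f$, so $\psi_1=0$, and then $\mathrm ik\psi_2=-\psi_1'=0$. Thus $\mathrm ik$ is not an eigenvalue of $\cA$.

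For $y$ as in the statement,
$$
y-e^{T(\cA-\mathrm ik)}y=\int_0^Te^{-\mathrm ikt}e^{t\cA}(f,0)\,dt .
$$
By \eqref{lin_decay} the right-hand side is bounded in $L^\infty$ by $C\|f\|_{W^{s,4/3}}$. By the mean ergodic theorem, the averages in $T$ of $e^{T(\cA-\mathrm ik)}y$ tend to zero in $L^2$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that \eqref{dio} fails and that the hypothesis of Lemma~\ref{stationary} holds for some $s$. After renumbering, $\ell_2/\ell_1$ is rational or Liouville. So there are arbitrarily large $m\in\N$ with
$$
\operatorname{dist}(m\ell_2/\ell_1,\Z)\leq1/L,\qquad L:=m^{4s+4}.
$$
For $k=2\pi m/\ell_1$ we then have $|e^{\mathrm ik\ell_j}-1|\leq C/L$ for $j=1,2$.

Consider the path of $2L$ edges that starts at $o$ and whose types are $1,2,1,2,\dots$. Let $b_n=1-|n-L|/L$ for $0\leq n\leq2L$. Fix smooth functions $\chi_j$ on $[0,\ell_j]$ that equal $0$ near $0$ and $1$ near $\ell_j$. On the $n$-th edge of the path, of type $j$, define
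\begin{gather*}
y_1(x)=A_j^{-1}\bigl(b_{n-1}\sin kx+\chi_j(x)v_n(x)\bigr),\\
v_n(x)=b_n\sin k(x-\ell_j)-b_{n-1}\sin kx .
\end{gather*}
Put $y_1=0$ on all other edges, and put $y_2=\mathrm iy_1'/k$.

The function $y_1$ vanishes at every vertex. At the $n$-th vertex of the path, $A_jy_1'$ has the value $kb_n$ from both sides, and $b_0=b_{2L}=0$. Hence $y$ satisfies \eqref{kirchhoff}. Moreover $(\mathrm ik-\cA)y=(f,0)$, where on the $n$-th edge
$$
f=\frac{\mathrm i}k\,(y_1''+k^2y_1)=\frac{\mathrm i}{kA_j}\bigl(\chi_j''v_n+2\chi_j'v_n'\bigr).
$$
In particular $f\in C_c^\infty(\Gamma\setminus V)$. Each $v_n$ is a sinusoid of frequency $k$ and amplitude at most $C/L$. Summing over the $2L$ edges we find
$$
\|f\|_{W^{s,4/3}}\leq Ck^sL^{-1}L^{3/4}\leq C/m .
$$
On the other hand, $b_L=1$ gives $\|y\|_\infty\geq1$ once $k$ is large. For $m\to\infty$ this contradicts Lemma~\ref{stationary}.
\end{proof}

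\section*{Appendix}

It remains to prove the two lemmas used in Section~\ref{sec:dispersive}. For the first we work in the structure $\R_{\mathrm{an}}$, which is generated by the semialgebraic sets and the restrictions of real analytic functions to compact cubes. Compositions, quotients and derivatives of definable functions are definable. The structure is o-minimal \cite{vdd86}. Consequently, if $X\subset\R^m\times\R$ is definable, then the number of connected components of the fibre $\{k:(\omega,k)\in X\}$ is bounded independently of $\omega\in\R^m$, see \cite[Chapter~3]{vdd98}. The point of the proof is that the exponents $\nu_j$ enter the logarithmic derivative of $f$ linearly, so they can be treated as real parameters.

\begin{proof}[Proof of Lemma~\ref{variation}]
For $\Re z_0>0$, $q^0\in\Omega$ and $k\in[0,1]$ let $q(k)=(q_j^0e^{-\mathrm ik\ell_j})_{j=1}^d$ and
$$
\varphi_0(k)=\frac{z_0+\mathrm ik}{(1+z_0+\mathrm ik)^{M_0}}\,f_0(q(k)),\qquad \varphi_j(k)=\zeta_j(q(k))\quad(1\leq j\leq d).
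$$
These functions are smooth in $k$. By Lemma~\ref{green} they are definable in $(z_0,q^0,k)$. Put $\nu_0=1$, and let $\omega=(z_0,q^0,\nu)$ with $\nu\in\R^d$. The functions
$$
\Re\varphi_j,\quad \Im\varphi_j,\quad \Im\frac{\varphi_j'}{\varphi_j}\quad(0\leq j\leq d),\qquad \sum_{j=0}^d\nu_j\Re\frac{\varphi_j'}{\varphi_j}
$$
are definable in $(\omega,k)$, where we set $\varphi_0'/\varphi_0=0$ at the zeros of $\varphi_0$. Hence there is a number $J$, independent of $\omega$, with the following property. After removing finitely many points, $[0,1]$ splits into at most $J$ open intervals on each of which all these functions have constant sign in $\{-,0,+\}$.

Now take $I=z_0+\mathrm i[0,1]$, $q^0_j=e^{-z_0\ell_j}$ and $\nu\in\N_0^d$. Then $\varphi(k):=f(z_0+\mathrm ik)=\prod_{j=0}^d\varphi_j^{\nu_j}$. Consider one of the intervals. Either $\varphi$ vanishes identically on it, or none of the $\varphi_j$ has a zero there. In the second case $|\varphi|$ is monotone. Each $\varphi_j$ stays in one closed quadrant and has a monotone argument, so the integral of $|\Im(\varphi_j'/\varphi_j)|$ is at most $\pi/2$. From
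$$
|\varphi'|\leq\bigl||\varphi|'\bigr|+|\varphi|\sum_{j=0}^d\nu_j\Bigl|\Im\frac{\varphi_j'}{\varphi_j}\Bigr|
$$
we obtain $\int_0^1|\varphi'|\,dk\leq J\bigl(1+\frac\pi2(1+|\nu|)\bigr)\max|\varphi|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{haag}]
We first recall Haagerup's argument \cite{haagerup}, which applies to our group as it does to free groups. Let $K$ be supported on the words of length $n$. Write $\lambda(K)=\sum_{k=0}^nT_k$, where $(T_k\xi)(g)$ collects the terms $K(g')\xi(gg')$ in which exactly $k$ letters of $g$ cancel against letters of $g'$. In such a term $g=g_1b$ and $g'=b^{-1}g_2$ with $|b|=k$ and $|g_2|=n-k$, and the products $g_1b$, $b^{-1}g_2$, $g_1g_2$ are reduced. The pair $(g_1,b)$ is determined by $g$ and $k$. By the Cauchy--Schwarz inequality,
$$
|(T_k\xi)(g_1b)|^2\leq\sum_{\substack{|g_2|=n-k\\ b^{-1}g_2\text{ reduced}}}|K(b^{-1}g_2)|^2\ \sum_{\substack{|g_2|=n-k\\ g_1g_2\text{ reduced}}}|\xi(g_1g_2)|^2 .
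$$
Summation over $b$ and $g_1$ gives $\|T_k\xi\|_{\ell^2}\leq\|K\|_{\ell^2}\|\xi\|_{\ell^2}$. Thus
$$
\|\lambda(\mathbf 1_\cC)\|_{\ell^2\to\ell^2}\leq(1+n)|\cC|^{1/2}.
$$
Clearly $\|\lambda(\mathbf 1_\cC)\|_{\ell^1\to\ell^\infty}\leq1$. Riesz--Thorin interpolation at the midpoint yields the claim.
\end{proof}

\end{document}
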